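# A maximum principle at infinity for complete spacelike hypersurfaces under a timelike Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alías, Hurtado and Palmer estimated the mean curvature of a spacelike hypersurface on which a Lorentzian distance function is bounded, assuming the Omori–Yau maximum principle on the hypersurface. We replace that assumption by completeness. The main result applies to any smooth distance function, under a lower timelike Ricci bound and a one-sided regularity condition. It gives the sharp constant for the distance from a possibly noncompact hypersurface. In complete globally hyperbolic spacetimes, the estimate for the distance from a point needs no regularity condition and holds across the cut locus. Under sectional curvature bounds we estimate every principal curvature. An example shows that the lower estimate fails without an ambient completeness assumption.

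## 1. Introduction

### Notation

Let $M^{n+1}$ be a smooth spacetime and $\psi:\Sigma^n\to M$ a connected immersed spacelike hypersurface with future unit normal $\nu$. The principal curvatures $\kappa_1\le\dots\le\kappa_n$ are the eigenvalues of $\nabla\nu$, and $H$ is their mean. Completeness of $\Sigma$ refers to the induced metric $g_\Sigma$. Bounds on $\operatorname{Ric}$ refer to unit timelike vectors, and bounds on the sectional curvature $K$ refer to timelike planes.

Let $\mathrm{sn}_c$ solve $y''=cy$, $y(0)=0$, $y'(0)=1$. Put $\mathrm{cs}_c=\mathrm{sn}_c'$ and $f_c=\mathrm{cs}_c/\mathrm{sn}_c$. The function $f_c$ decreases strictly on $(0,\pi_c)$, where $\pi_c=\pi/\sqrt{-c}$ if $c<0$ and $\pi_c=\infty$ otherwise. Values of comparison functions at endpoints are understood as limits.

A *distance function* is a smooth function $r$ on an open set $W\subset M$ such that $X=-\nabla r$ is a future unit timelike field. Its level sets have shape operator $S=\nabla X|_{X^\perp}$ and mean curvature $h=\frac1n\operatorname{tr}S=-\frac1n\Box r$. Examples are the Lorentzian distances $d_p$ from a point and $d_N$ from an achronal spacelike hypersurface, on the open sets $\mathcal I^+(p)$ and $\mathcal I^+(N)$ preceding the cut locus, as in [AHP].

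We write $u=r\circ\psi$, $u^*=\sup u$, $u_*=\inf u$, and
$$\liminf_{u\to u^*}H=\lim_{a\uparrow u^*}\ \inf_{\{u>a\}}H\ \ge\ \inf_\Sigma H .$$
The expression $\limsup_{u\to u_*}$ is defined analogously.

### Previous results

Assuming the Omori–Yau principle on $\Sigma$, Alías, Hurtado and Palmer [AHP] state the following.

* **Theorem 4.1.** If $\operatorname{Ric}\ge-nc$, $r=d_p$ and $u$ is bounded, then $\inf H\le f_c(u^*)$.
* **Theorem 4.2.** If $K\ge c$, $r=d_p$ and $u_*<\pi_c$, then $\sup H\ge f_c(u_*)$.
* **Theorem 5.10.** If $\operatorname{Ric}\ge -nc$, $r=d_N$, $H_N\le\beta$ and $u$ is bounded (by $\pi_c/2$ if $c<0$), then
$$\inf H\le \frac{c\,\mathrm{sn}_c(u^*)}{\mathrm{cs}_c(u^*)}+\frac{\beta}{\mathrm{cs}_c(u^*)^2}.\tag{1}$$

In space forms they combine the first two estimates (Theorem 4.5). They deduce that a complete hypersurface in $\mathcal I^+(p)$ with constant $H$ and bounded $u$ is a level set (Corollary 4.6).

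Impera [I] treated variable curvature bounds and higher order mean curvatures, assuming Omori–Yau principles for the associated operators. Alías–Bessa–de Lira [ABL] and Alexander–Karr [AK] treated trapped submanifolds, assuming stochastic completeness.

Results that assume no maximum principle use other structure:

* Hawking's argument and its volume version [TG] assume a causally complete hypersurface in a globally hyperbolic spacetime.
* Comparison and uniqueness theorems for entire hypersurfaces are known in Minkowski space [BSS, BS] and anti-de Sitter space [T].
* In warped and static products there are estimates under further curvature hypotheses; see for example [AIR, CPR].

One step in the proof of [AHP, Theorem 4.1] needs comment. It discards a term $\nabla^2d_p(\nu_k^*,\nu_k^*)$ because $|\nu_k^*|\to0$. The base points may diverge, so this requires a bound on the Hessian that is not among the stated hypotheses. The step is justified if $\nabla^2d_p$ is bounded on $X^\perp$ along $\Sigma$, or if $K$ is bounded above. Condition (R) below covers both cases.

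### New results

**Theorem A.** *Let $\operatorname{Ric}$ be bounded below, let $r$ be a distance function on $W$, and let $\psi:\Sigma\to W$ be complete with $u^*<\infty$. Fix $a<u^*$. Suppose that for each $x\in\Omega=\{u>a\}$ the integral curve of $X$ through $\psi(x)$, parametrized by $r$, is defined on $[a,u(x)]$. Assume*

**(R)** *at least one of the following holds:*

* **(R1)** *$h\circ\psi$ is bounded below on $\Omega$;*
* **(R2)** *along these segments, the curvatures of the planes containing $X$ are uniformly bounded above.*

*If $h\le\beta$ along these segments, then $\inf_\Omega H\le\beta$.*

By (3) below, (R1) is automatic if the segments extend in $W$ for a fixed time beyond $\Sigma$. Nothing is assumed about the intrinsic curvature, second fundamental form, tilt or properness of $\Sigma$, or about the causality or completeness of $M$.

**Corollary B.** *Let $\operatorname{Ric}\ge-nc$ and let $\Sigma$ be complete.*

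1. *If $\psi(\Sigma)\subset\mathcal I^+(p)$, $u=d_p\circ\psi$ is bounded, and (R) holds for some $a\in(0,u^*)$, then $\liminf_{u\to u^*}H\le f_c(u^*)$.*
2. *If $\psi(\Sigma)\subset\mathcal I^+(N)$, $H_N\le\beta$, $u=d_N\circ\psi$ is bounded, and (R) holds for some $a\in(0,u^*)$, then*
$$\liminf_{u\to u^*}H\le\frac{c\,\mathrm{sn}_c+\beta\,\mathrm{cs}_c}{\mathrm{cs}_c+\beta\,\mathrm{sn}_c}(u^*).$$
3. *Suppose $M=(I\times F,-dt^2+g_t)$ and each slice has constant mean curvature $h(t)$. If $u=t\circ\psi$ ranges in a compact subinterval of $I$, then $\inf H\le h(u^*)$ and $\sup H\ge h(u_*)$. In particular, if $h$ is strictly decreasing and $H$ is constant, then $\Sigma$ lies in a slice.*

The constant in part 2 is smaller than (1) by $\beta^2\mathrm{sn}_c/\big(\mathrm{cs}_c^2(\mathrm{cs}_c+\beta\,\mathrm{sn}_c)\big)$, evaluated at $u^*$. It is attained by parallel umbilic hypersurfaces in constant curvature.

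**Theorem C.** *Let $M$ be globally hyperbolic and future timelike geodesically complete, with $\operatorname{Ric}\ge-nc$, $c\ge0$. Let $\Sigma$ be complete and $u=d_p\circ\psi$. If $0<u^*<\infty$, then $\liminf_{u\to u^*}H\le f_c(u^*)$.*

Here (R) is not assumed, and $\Sigma$ may cross the cut locus and leave $I^+(p)$.

**Theorem D.** *Let $\psi:\Sigma\to\mathcal I^+(p)$ be complete and $u=d_p\circ\psi$.*

1. *If $K\le c$ and $u^*<\infty$, then $\liminf_{u\to u^*}\kappa_n\le f_c(u^*)$.*
2. *If $K\ge c$, $u_*<\pi_c$, and $M$ is future timelike geodesically complete, then $\limsup_{u\to u_*}\kappa_1\ge f_c(u_*)$.*
3. *For every $n\ge2$, part 2 fails without the completeness of $M$, even with $H$ in place of $\kappa_1$.*

**Corollary E.** *Let $M$ be geodesically complete of constant curvature $c$. Let $\psi:\Sigma\to\mathcal I^+(p)$ be complete, with $u=d_p\circ\psi$ bounded. Then*
$$\inf\kappa_n\le f_c(u^*)\le f_c(u_*)\le\sup\kappa_1 .$$
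*Hence $\psi(\Sigma)$ is a level set of $d_p$ whenever some constant $\lambda$ satisfies $\kappa_1\le\lambda\le\kappa_n$ everywhere. This holds if $H$ is constant, or if some higher order mean curvature $H_k$ is constant and $u_*<\pi_c/2$.*

Corollary E strengthens Theorem 4.5 and Corollary 4.6 of [AHP]. We do not know whether (R) can be dropped from Theorem A. In particular, we do not decide whether [AHP, Theorem 4.1] holds exactly as printed.

The proof of Theorem A does not establish any maximum principle on $\Sigma$ itself. It shows that the Ricci bound forces local volume doubling on a level set of $r$, and plays this against an integral estimate for an excess function. The Riemannian antecedents are the excess estimate of Abresch–Gromoll [AG], the use of $\int|S|^2$ to control distortion by Colding–Naber [CN], and the volume criteria for maximum principles in [PRS].

## 2. Preliminaries

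We use standard facts about timelike geodesics; see [BEE, TG].

**Comparison.** Along a hypersurface-orthogonal family of unit timelike geodesics, $S'+S^2=\mathcal K$, where $\langle\mathcal Ke,e\rangle=K(e\wedge X)$ for unit $e\perp X$. If $\operatorname{Ric}\ge-nc$, then
$$nh'+|S|^2\le nc,\qquad h'\le c-h^2.\tag{2}$$
Consequently
$$\begin{aligned}h(t)&\le f_c(\ell)&&\text{if $S$ is smooth on }(t-\ell,t],\\ h(t)&\ge-f_c(\ell)&&\text{if $S$ is smooth on }[t,t+\ell).\end{aligned}\tag{3}$$
If $\mathcal K\le c$, the first bound holds for every eigenvalue of $S(t)$.

If $K\ge c$, a timelike geodesic of length $\ell<\pi_c$ has no conjugate points. The local distance function from its initial point, defined by inverting $\exp$, then has $S\ge f_c(\ell)$ at the endpoint.

**Cut points.** A longest causal curve of positive length between a point and a spacelike hypersurface is a normal timelike geodesic. It has no focal point in its interior, and it is the only longest curve from each of its interior points to the hypersurface. Thus the normal exponential map is injective and nonsingular before the cut time. The cut points form a null set, being the image of the graph of a measurable function. The same statements hold for geodesics from a point.

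**Development.** In the setting of Theorem A, let $\gamma_x$ be the integral curve of $X$ with $\gamma_x(u(x))=\psi(x)$. Since $X$ is transverse to $\psi$, the map $(t,x)\mapsto\gamma_x(t)$ is a local diffeomorphism on its open domain in $(a,\infty)\times\Omega$. The pulled-back metric is
$$-dt^2+g_t .$$
We work in this spacetime and write $|\cdot|_t$ for the norm of $g_t$. The hypersurface becomes the graph $\Gamma=\{t=u(x)\}$, and
$$g_\Sigma+du^2=g_{u(x)},\qquad \big|\partial_t\log|v|_t\big|\le|S|.\tag{4}$$

**Lemma 1.** *Under the hypotheses of Theorem A, fix $b\in(a,u^*)$ and put $D=\{b\le t\le u(x)\}$. There is $A\ge1$ such that*
$$|v|_{t'}\le A|v|_t\qquad(b\le t\le t'\le u(x),\ v\in T_x\Sigma).\tag{5}$$
*Any two causally related points of $D$ are joined by a longest causal curve, which lies in $D$. Every point of $D$ is joined to $\Gamma$ by a longest causal curve.*

*Proof.* Under (R1), integrating (2) gives
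$$\int_b^{u(x)}|S|^2dt\le n\big(\beta-\inf_\Omega h\circ\psi\big)+n|c|(u^*-b).$$
Then (5) follows from (4) and Cauchy–Schwarz. Under (R2), say $\mathcal K\le c'$ with $c'>0$, we have $S\le f_{c'}(b-a)$ on $D$. This bounds $\partial_t\log|v|_t$ from above and again gives (5).

Since $\Gamma$ is spacelike, $t-u(x)$ increases strictly along future causal curves near $\Gamma$. So a causal curve with both endpoints in $D$ stays in $D$. Parametrize it by $t$. By (4) and (5),
$$|\dot x|_\Sigma\le|\dot x|_{u(x)}\le A|\dot x|_t\le A .$$
If it starts over $x_0$, it therefore stays in
$$\{(t,x)\in D:\ d_\Sigma(x_0,x)\le A(u^*-b)\},$$
which is compact because $\Sigma$ is complete. The Arzelà–Ascoli theorem and upper semicontinuity of Lorentzian length give the longest curves. ∎

## 3. Proof of Theorem A

Add a constant to $r$ so that $u^*=0$, and take $c>0$ with $\operatorname{Ric}\ge-nc$. Suppose, for a contradiction, that
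$$H\ge\beta+2\delta\quad\text{on }\Omega,\qquad\delta>0.$$
Fix $L>0$ with $a<-4L$ and $4Lc\le\delta$. Apply Lemma 1 with $b=-4L$, and put $D^\circ=\{-4L<t<u(x)\}$. Constants $C$ may change from line to line. They never depend on the point $x_0$ or the parameters $s,\lambda,m$ introduced below.

### Step 1. Uniform boxes

Let $\Omega'=\{u>-L\}$, with the metric $\hat g=g_{-3L}$. For $x\in\Omega'$, (3) gives $h(-2L,x)\ge-f_c(L)$. Since $h\le\beta$, (2) yields $\int_{-4L}^{-2L}|S|^2dt\le C$. By (4),
$$\big|\log(|v|_t/|v|_{\hat g})\big|\le C|t+3L|^{1/2}\qquad(|t+3L|\le L).$$
Fix $\rho>0$ so small that $3A\rho\le L/4$ and
$$1.05^{-1}|v|_{\hat g}\le|v|_t\le1.05\,|v|_{\hat g}\qquad(x\in\Omega',\ |t+3L|\le3\rho).\tag{6}$$

Take any $x_0$ with $u(x_0)>-L/2$. Let $B(s)$ be the $\hat g$-ball of radius $s$ about $x_0$ in $\Omega'$, and $V(s)$ its $\hat g$-volume. By (4) and (5),
$$g_\Sigma+du^2\le A^2\hat g\quad\text{on }\Omega'.\tag{7}$$
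Hence $B(3\rho)$ lies in $\{d_\Sigma(x_0,\cdot)\le L/4,\ u\ge-3L/4\}$, a compact subset of $\Omega'$.

### Step 2. Volume doubling

We claim that $V(s)\le CV(0.9s)$ for $0<s\le\rho$. Put $q=(-3L,x_0)$ and
$$Z=[-3L+2s,\,-3L+2.1s]\times B(s),\qquad Z'=[-3L,\,-3L+0.84s]\times B(0.9s).$$

Let $z\in Z$ and $T=t(z)+3L$. There is a curve from $q$ to $z$, parametrized by $t$, of spatial $\hat g$-speed at most $1/2$. By (6), its Lorentzian length is at least $T\sqrt{1-0.525^2}>0.8T$.

Let $z'$ be the point one quarter of the way, in proper time, along a longest geodesic from $q$ to $z$. The length of a causal curve is at most its increment in $t$. Hence $t(z)-t(z')\ge0.6T$, and
$$t(z')+3L\le0.4T\le0.84s .$$
By (6), the geodesic has spatial $\hat g$-speed at most $1.05$; in particular it stays over $B(3\rho)$. Since $1.05\cdot0.84<0.9$, we get $z'\in Z'$.

Let $\mathcal D$ be the set of future timelike vectors at $q$ that precede the cut time and are mapped into $Z$ by $\exp_q$. Let $j_q$ be the Jacobian of $\exp_q$. By (3), $j_q(v)\,(|v|/\mathrm{sn}_c|v|)^n$ is nonincreasing along rays. Thus $j_q(v)\le Cj_q(v/4)$ on $\mathcal D$, and
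$$\operatorname{vol}Z=\int_{\mathcal D}j_q\le4^{n+1}C\int_{\mathcal D/4}j_q\le 4^{n+1}C\operatorname{vol}Z'.$$
With (6), this proves the claim. Iteration gives an exponent $N_0$, independent of $x_0$, such that
$$V(s)\ge C^{-1}s^{N_0}V(\rho)\qquad(0<s\le\rho).\tag{8}$$

### Step 3. The distance to $\Gamma$

For $z\in D^\circ$, let $\tau(z)>0$ be the greatest length of a causal curve from $z$ to $\Gamma$. The compactness in Lemma 1 makes $\tau$ upper semicontinuous, hence Borel. Put $w=t+\tau$. Comparison with vertical segments, and the bound of length by the increment in $t$, give
$$u(x)\le w(t,x)\le0,\qquad t\mapsto w(t,x)\text{ is nonincreasing}.\tag{9}$$

For $y\in\Gamma$ let $E(y,s)=\exp_y(-s\nu)$. Let $s^*(y)$ be the supremum of those $s$ for which $E(y,(0,s])\subset D^\circ$ and $\tau(E(y,s))=s$, with $s^*(y)=0$ if there are none. By Lemma 1 and the facts on cut points, $E$ is injective and nonsingular on
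$$\mathcal G=\{(y,s):0<s<s^*(y)\},$$
and $E(\mathcal G)$ has full measure in $D^\circ$.

Write $E^*d\mathrm{vol}=j\,ds\,dy$. The function $k=-\frac1n\partial_s\log j$ equals $H(y)$ at $s=0$, and (2) gives $\partial_sk\ge-c$. Since $s^*\le4L$,
$$\partial_sj\le-n(\beta+\delta)\,j\quad\text{on }\mathcal G.\tag{10}$$

Let $Y=-\partial_sE$, a future unit timelike vector, and let $\vartheta=dt(Y)-1\ge0$. Along these geodesics $\tau=s$, so
$$\partial_s(w\circ E)=-\vartheta.\tag{11}$$
The spatial part of $Y$ has squared $g_t$-norm $2\vartheta+\vartheta^2$.

### Step 4. An integral estimate

On $Q=\{|t+3L|+d_{\hat g}(x_0,x)\le\rho\}$, a compact subset of $D^\circ$, set
$$\chi=\rho^{-1}\big(|t+3L|+d_{\hat g}(x_0,x)\big).$$
Extend $\chi$ by $1$ outside $Q$; it is locally Lipschitz. For large $\lambda$ and an integer $m\ge2$, consider $\xi^m$, where
$$\xi=(1-\chi+\lambda w)_+ .$$
By (9), $0\le\xi\le1$ and $\xi$ vanishes outside $Q$. We integrate along two families of geodesics.

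*Vertical lines.* Fix $x\in B(\rho)$ and let $J(t)$ be the volume density of $g_t$ relative to $\hat g$. Then $J'=nhJ\le n\beta J$. For small $\varepsilon>0$, translation invariance of $dt$ and (9) give
$$\int\xi(t)^mJ(t)\,dt\le\int\big(1-\chi(t+\varepsilon)+\lambda w(t)\big)_+^m\,J(t+\varepsilon)\,dt .$$
Subtract the left side, divide by $\varepsilon$, and let $\varepsilon\downarrow0$ using dominated convergence. Integrating in $x$ gives
$$0\le\int_Q\big(-m\xi^{m-1}\partial_t\chi+n\beta\,\xi^m\big)\,d\mathrm{vol}.\tag{12}$$

*Normal geodesics of $\Gamma$.* By (11), $\xi$ is locally Lipschitz along $s\mapsto E(y,s)$, $0<s<s^*(y)$. It vanishes for small $s$. By Rademacher's theorem, $\chi$ is differentiable at $E(y,s)$ for almost every $(y,s)\in\mathcal G$. At such points with $\xi>0$, (6) and (11) give
$$\partial_s\xi=Y\chi-\lambda\vartheta\le\partial_t\chi+C(\vartheta+\sqrt\vartheta)-\lambda\vartheta\le\partial_t\chi+\frac C\lambda ,$$
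provided $\lambda$ exceeds a fixed constant. By (10), for almost every $y$ and all $s_1<s^*(y)$,
$$0\le(\xi^mj)(y,s_1)\le\int_0^{s_1}\Big[m\xi^{m-1}\Big(\partial_t\chi+\frac C\lambda\Big)-n(\beta+\delta)\xi^m\Big]j\,ds .$$
The bracket is a bounded function on $D^\circ$ supported in $Q$. Let $s_1\uparrow s^*(y)$, integrate in $y$, and change variables by $E$:
$$0\le\int_Q\Big[m\xi^{m-1}\Big(\partial_t\chi+\frac C\lambda\Big)-n(\beta+\delta)\xi^m\Big]d\mathrm{vol}.\tag{13}$$

Adding (12) and (13) gives
$$n\delta\int_Q\xi^m\le\frac{Cm}{\lambda}\int_Q\xi^{m-1}.$$
By Hölder's inequality,
$$\int_Q\xi^m\le\Big(\frac{Cm}\lambda\Big)^m\operatorname{vol}Q\le C\Big(\frac{Cm}\lambda\Big)^mV(\rho).\tag{14}$$

### Step 5. The contradiction

Fix $m>N_0+1$. For each large $\lambda$, choose $x_0$ with $u(x_0)>-1/(8\lambda)$, and put $s=1/(8A\lambda)$. On $(-3L-s,-3L+s)\times B(s)$, (7) and (9) give $w\ge-1/(4\lambda)$. Also $\chi\le2s/\rho\le1/4$ there, so $\xi\ge1/2$. By (6) and (8),
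$$\int_Q\xi^m\ge C^{-1}2^{-m}\lambda^{-N_0-1}V(\rho).$$
Compare with (14) and divide by $V(\rho)\in(0,\infty)$:
$$\lambda^{m-N_0-1}\le C(2Cm)^m.$$
This is false for large $\lambda$. ∎

### Proof of Corollary B

Condition (R) persists when $a$ is increased.

In part 1, (3) gives $h\le f_c(a)$ on the segments. Apply Theorem A and let $a\uparrow u^*$.

In part 2, the function $\mu=(c\,\mathrm{sn}_c+\beta\,\mathrm{cs}_c)/(\mathrm{cs}_c+\beta\,\mathrm{sn}_c)$ solves $\mu'=c-\mu^2$ with $\mu(0)=\beta$. By (2), $h\le\mu(t)$ along the normal geodesics from $N$ to $\Sigma$. In particular $\mu$ cannot blow down before $u^*$. Apply Theorem A with the bound $\sup_{[a,u^*)}\mu$ and let $a\uparrow u^*$.

In part 3, take $r=t$. Condition (R1) holds by continuity of $h$, and letting $a\uparrow u^*$ gives the first inequality. Reversing the time orientation gives the second. ∎

**Remark.** A Ricci bound in the direction $X$ alone would not suffice. Let $n\ge2$ and
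$$g=-dt^2+d\varrho^2+\phi(\varrho)^2g_{S^{n-1}},\qquad\phi=\varrho e^{\varrho^4}.$$
For $r=t$ we have $S=0$ and $\mathcal K=0$. Define a radial graph $t=u(\varrho)$ by
$$\frac{u'}{\sqrt{1-u'^2}}=n\phi^{1-n}\int_0^\varrho\phi^{n-1}.$$
The right side is $O(\varrho^{-3})$ at infinity. So the graph is complete and has bounded height, yet $H\equiv1$.

## 4. Proof of Theorem C

The following lemma substitutes for properness of $\psi$.

**Lemma 2.** *Let $\Sigma$ be complete, let $\psi(x_k)\to z$, and let $r$ be a distance function on a neighbourhood $O$ of $z$. For large $k$ there are compact connected sets $P_k\ni x_k$, with $\psi(P_k)\subset O$, having the following properties.*

1. *If $r\circ\psi\le r(z)$ on every $P_k$, there are $y_k\in P_k$ with $\psi(y_k)\to z$ and $\limsup H(y_k)\le h(z)$.*
2. *If $r\circ\psi\ge r(z)$ on every $P_k$, there are $y_k\in P_k$ with $\psi(y_k)\to z$ such that $\liminf\kappa_1(y_k)$ is at least the smallest eigenvalue of $S(z)$.*

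*Proof.* Choose coordinates $\zeta=(\zeta^0,\zeta')$ centred at $z$, orthonormal at $z$. Choose a box $\{|\zeta^0|\le8\varepsilon,\ |\zeta'|\le2\varepsilon\}\subset O$ on which every spacelike vector satisfies $|v^0|\le2|v'|$ and $g(v,v)\le4|v'|^2$. Over the interior of the box, $\pi=\zeta'\circ\psi$ is a local diffeomorphism.

For large $k$, lift through $\pi$, starting at $x_k$, the straight segments from $\pi(x_k)$ to the points of $\{|\zeta'|\le\varepsilon\}$. A partial lift changes $\zeta^0$ by at most $4\varepsilon$, so it stays away from the boundary of the box. Its length is at most $4\varepsilon$, so completeness lets it continue over the whole segment. The lifts depend smoothly on the endpoint and define a section of $\pi$ over the closed ball. Let $P_k$ be its image.

In case 1, let $y_k$ maximize $(r-|\zeta|^4)\circ\psi$ on $P_k$. The maximum is at least $r(z)-o(1)$. Hence $\psi(y_k)\to z$, and $y_k$ is interior for large $k$. At $y_k$ the hypersurface touches a level set of $r-|\zeta|^4$ from the past. Its shape operator is therefore at most that of the level set, which tends to $S(z)$.

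In case 2, minimize $(r+|\zeta|^4)\circ\psi$ instead. ∎

We also use a theorem of Heidenreich and Lange [HL, Theorem 2]. *If $M$ is globally hyperbolic and future timelike geodesically complete, then $J^+(q)\cap\{d_p\le B\}$ is compact whenever $p\ll q$ and $B<\infty$.*

*Proof of Theorem C.* Fix $0<\varepsilon<u^*/4$ and $x$ with $u(x)>u^*-\varepsilon$. Let $q$ lie at distance $\varepsilon$ from $p$ on a longest geodesic to $\psi(x)$. By the reverse triangle inequality,
$$u^*-2\varepsilon<\ell:=\sup_\Sigma d_q\circ\psi\le u^*-\varepsilon .$$
A maximizing sequence $\psi(x_k)$ eventually lies in the compact set $J^+(q)\cap\{d_p\le u^*\}$. We may therefore assume $\psi(x_k)\to z$, with $d(q,z)=\ell$.

Let $\gamma$ be a longest unit geodesic from $q$ to $z$. Following Calabi's trick, put $r=d(\gamma(\varepsilon),\cdot)$. This function is smooth near $z$, because the segment from $\gamma(\varepsilon)$ to $z$ extends to the past as a maximizer. At points of $\psi(\Sigma)$ near $z$,
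$$r\le d_q-\varepsilon\le\ell-\varepsilon=r(z).$$
Lemma 2 and (3) give points $y_k$ with
$$\limsup H(y_k)\le f_c(\ell-\varepsilon)\le f_c(u^*-3\varepsilon),\qquad \lim u(y_k)=d_p(z)>u^*-\varepsilon .$$
Let $\varepsilon\to0$. ∎

## 5. Proofs of Theorem D and Corollary E

### Part 1

Fix a small $\varepsilon>0$ and $x_0$ with $u(x_0)>u^*-\varepsilon$. Since $K\le c$, Lemma 1 applies under (R2), with $a=\varepsilon/2$ and $b=\varepsilon$. Take a longest geodesic from $(\varepsilon,x_0)$ to $\Gamma$. If it has length $\ell$ and ends over $y$, then
$$u(x_0)-\varepsilon\le\ell\le u(y)-\varepsilon .$$
It is normal to $\Gamma$ and has no interior focal point. The eigenvalue form of (3) gives $\kappa_n(y)\le f_c(\ell)\le f_c(u^*-2\varepsilon)$. Also $u(y)>u^*-\varepsilon$. Let $\varepsilon\to0$. ∎

### Part 2

We move $p$ slightly into the past. The use of the mean value theorem below to bound a hyperbolic angle is as in [HL].

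Choose $\varepsilon>0$ and a finite $\delta$ with $u_*+2\varepsilon<\delta<\pi_c$. Choose $x_0$ with $u(x_0)<u_*+\varepsilon$. Let $\sigma:[0,\eta]\to M$, with $0<\eta\le\varepsilon$, be the past-directed unit geodesic from $p$ that prolongs the radial geodesic through $\psi(x_0)$.

By completeness of $M$ and $K\ge c$, the map $(s,v)\mapsto(s,\exp v)$ is a local diffeomorphism on
$$\mathcal E=\{(s,v):0\le s\le\eta,\ v\in T_{\sigma(s)}M\text{ future timelike},\ |v|<\pi_c\}.$$
For $x\in\Sigma$, lift the path $s\mapsto(s,\psi(x))$ to $(s,v_s(x))$, starting at $v_0(x)=\exp_p^{-1}\psi(x)$. Write $\ell_s(x)=|v_s(x)|$, and let $\alpha$ be the hyperbolic angle between $v_s(x)$ and $-\sigma'(s)$. First variation, and Hessian comparison for the local distance to $\psi(x)$, give
$$\ell'=\cosh\alpha,\qquad\ell''\le-f_c(\ell)\sinh^2\alpha .$$
Differentiating $\mathrm{sn}_c(\ell)^2(\ell'^2-1)$ shows that
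$$\mathrm{sn}_c(\ell)\sinh\alpha\ \text{ is nonincreasing in }s.\tag{15}$$
As long as $\ell\le\delta$, the lift therefore stays in a compact subset of $\mathcal E$ and can be continued.

Let $\mathcal O\subset\Sigma$ be the open set of points whose lift exists on all of $[0,\eta]$. The map $v_\eta$ is continuous on $\mathcal O$. Put $Z=\{x\in\mathcal O:\ell_\eta(x)\le\delta\}$. This set has three properties.

* It is closed in $\Sigma$. Indeed, the lift of a limit point satisfies $\ell\le\delta$ wherever it exists, and so exists on $[0,\eta]$.
* It contains $x_0$, since $\ell_\eta(x_0)=u(x_0)+\eta$. Thus $\mu:=\inf_Z\ell_\eta\le u_*+2\varepsilon<\delta$.
* The set $v_\eta(Z)$ is relatively compact in the open future cone. Indeed, $\eta\le\ell_\eta\le\delta$ on $Z$. The mean value theorem gives $\cosh\alpha\le\delta/\eta$ at some $s$, and then (15) bounds $\alpha$ at $s=\eta$ uniformly.

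Take $x_k\in Z$ with $\ell_\eta(x_k)\to\mu$ and $v_\eta(x_k)\to v$, and put $z=\exp v$. Let $\iota$ be the local inverse of $\exp_{\sigma(\eta)}$ with $\iota(z)=v$. Choose its domain $O$ so small that $r=|\iota|$ is a distance function with $r<\delta$.

Consider the sets $P_k$ of Lemma 2. For large $k$, the set
$$\{x\in P_k\cap\mathcal O:\ v_\eta(x)=\iota(\psi(x))\}$$
contains $x_k$. It is open in $P_k$ by local injectivity of $\exp$. It is closed because it lies in the closed set $Z$, on which $v_\eta$ is continuous. So it equals $P_k$, and $r\circ\psi=\ell_\eta\ge\mu=r(z)$ on $P_k$.

Since $S(z)\ge f_c(\mu)$, Lemma 2 gives points $y_k$ with
$$\liminf\kappa_1(y_k)\ge f_c(u_*+2\varepsilon),\qquad u(y_k)\le\ell_\eta(y_k)\to\mu\le u_*+2\varepsilon .$$
Let $\varepsilon\to0$. ∎

### Part 3

*The spacetime.* On $\mathbb R\times\mathbb R^n$ use the time $T$, the radius $\varrho$, and the null coordinates $U=T-\varrho$, $V=T+\varrho$. Let $\Phi(s)=e^s\Phi_0(s)$, where $\Phi_0\ge0$ is smooth, convex, and vanishes exactly on $(-\infty,s_0]$. The number $s_0\ge2$ is chosen below. Then $\Phi$ is convex, $\Phi'\ge\Phi$, and $s\Phi'\ge\Phi$.

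On $M=\{U>0\}\cup\{V<1\}$ define
$$g=-dU\,dV+P^2g_{S^{n-1}},\qquad P=\varrho+G,$$
where $G=U\Phi(s)$ with $s=(V-1)/U$ on $\{U>0\}$, and $G=0$ on $\{V<1\}$. The two definitions agree on the overlap. Since $G$ vanishes near the axis, $g$ is smooth.

The function $P$ is locally convex in $(U,V)$, because $G$ is the perspective of a convex function. Moreover,
$$\langle\nabla P,\nabla P\rangle=-4P_UP_V=(1+2\Phi')\big(1+2(s\Phi'-\Phi)\big)\ge1 .$$
Split vectors $\mathbf a,\mathbf b$ into base and fibre parts. For an orthonormal fibre frame $e_i$, put $Z_i=\langle \mathbf b,e_i\rangle \mathbf a_B-\langle \mathbf a,e_i\rangle \mathbf b_B$. The curvature formula for a warped product over a flat base gives
$$\langle R(\mathbf a,\mathbf b)\mathbf b,\mathbf a\rangle=-\frac1P\sum_i\nabla^2P(Z_i,Z_i)+\frac{1-\langle\nabla P,\nabla P\rangle}{P^2}\,|\mathbf a_F\wedge \mathbf b_F|^2\le0 .$$
Thus $K\ge0$ on timelike planes.

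Let $p$ be the origin. Radial lines are geodesics, and projection to the base does not shorten causal curves. Hence $\mathcal I^+(p)=\{U>0\}$, and $d_p=\sqrt{UV}$ there.

*The hypersurface.* Let $\Sigma$ be the rotational hypersurface
$$U=ue^{-y},\qquad V=ue^{y},\qquad u=1+b,\qquad b=\varepsilon\operatorname{sech}(y/2),\qquad y\ge0 .$$
For small $\varepsilon>0$ it is smooth, spacelike and complete, with $u_*=1$. Define $\theta\le0$ by $\tanh\theta=u'/u$, and put $\omega=y+\theta$. Then $\nu=e^{-\omega}\partial_U+e^{\omega}\partial_V$.

Since $|b'|\le b/2$ and $|b''|\le b/4$, the principal curvature of the profile curve is
$$\frac{(1+\theta')\cosh\theta}{u}=1+b''-b+O(b^2)<1$$
for small $\varepsilon$. The other $n-1$ principal curvatures equal
$$\frac{\nu P}{P}=\frac{\sinh\omega+\nu G}{u\sinh y+G},\qquad \nu G=e^{-\omega}\big(\Phi-(s-e^{2\omega})\Phi'\big).$$

On $\Sigma$ we have $s=e^{2y}-e^y/u$ and $\theta\sim-\varepsilon e^{-y/2}$. Hence $s-e^{2\omega}\sim2\varepsilon e^{3y/2}$ as $y\to\infty$. Choose $s_0$ so large that $s-e^{2\omega}\ge1$ at all points of $\Sigma$ with $s\ge s_0$. Then $\nu G\le0$ on $\Sigma$, so
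$$\frac{\nu P}{P}\le\frac{\sinh y}{u\sinh y+G}\le\frac1u<1 .$$
The middle expression tends to $0$, since $G$ grows doubly exponentially in $y$.

Thus $H<1$ everywhere and $\limsup_{y\to\infty}H\le1/n$. It follows that $\sup H<1=f_0(u_*)$. ∎

### Proof of Corollary E

There are no conjugate points in $\mathcal I^+(p)$, so $u<\pi_c$. The chain of inequalities follows from parts 1 and 2 of Theorem D.

If $\kappa_1\le\lambda\le\kappa_n$ everywhere, every term in the chain equals $\lambda$, so $u$ is constant. Then $\psi$ is a local isometry from a complete manifold to a connected level set, and is therefore onto. For constant $H$, take $\lambda=H$.

Finally, suppose $H_k=\binom nk^{-1}\sigma_k(\kappa_1,\dots,\kappa_n)$ is constant and $u_*<\pi_c/2$. Then $f_c(u_*)>0$, so all principal curvatures are positive at some point. Hence $H_k=\lambda^k$ with $\lambda>0$. By connectedness, the vector of principal curvatures lies everywhere in the component of $\{\sigma_k>0\}$ containing the positive cone.

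By Gårding's theorem [G], this component is preserved by increasing any coordinate, and $\sigma_k$ is strictly increasing in each variable on it. So $\kappa_n<\lambda$ at a point would give $H_k<\lambda^k$, and $\kappa_1>\lambda$ would give $H_k>\lambda^k$. Therefore $\kappa_1\le\lambda\le\kappa_n$ everywhere. ∎
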